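\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\des{\mathsf{des}}
\def\maj{\mathsf{maj}}
\def\exc{\mathsf{exc}}
\def\den{\mathsf{den}}
\def\inv{\mathsf{inv}}
\def\Inv{\mathsf{Inv}}
\def\Des{\mathsf{Des}}
\def\Exc{\mathsf{Exc}}
\def\Nexc{\mathsf{Nexc}}
\def\Excp{\mathsf{Excp}}
\def\Sym{\mathfrak{S}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf A recurrence for $r$-Euler-Mahonian statistics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
A pair of permutation statistics is $r$-Euler-Mahonian when it has the joint distribution of Rawlings's $r$-descent number and $r$-major index. Huang and Yan proved that the $g$-gap $\ell$-level excedance number and the $g$-gap $h$-level Denert's statistic form a $(g+\ell-1)$-Euler-Mahonian pair for $h=\ell$, as Liu had conjectured, and also for $h=g+\ell$. Liu then extended this to all $1\le h\le g+\ell$. We give a short, self-contained proof for this whole range. In place of an insertion bijection, we use a recurrence that compares $\ell$ with $\ell+1$. It comes from two operations: moving one letter and deleting one letter. The Foata-Zeilberger theorem on $(\exc,\den)$ is obtained as a special case.

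\section{Introduction}

We regard the elements of the symmetric group $\Sym_n$ as words $\pi=\pi_1\pi_2\cdots\pi_n$. For any word $w$ of nonnegative integers, $\inv(w)$ counts the pairs $i<j$ with $w_i>w_j$. Put $[k]_q=1+q+\cdots+q^{k-1}$, $[k]_q!=[1]_q\cdots[k]_q$ and $(t;q)_k=(1-t)(1-tq)\cdots(1-tq^{k-1})$, with $[0]_q=0$ and $[0]_q!=1$. The only enumerative fact that we take for granted is the classical identity
\begin{equation}\label{eq:inv}
\sum_{\pi\in\Sym_k}q^{\inv(\pi)}=[k]_q!.
\end{equation}

For $r\ge1$ and $\pi\in\Sym_n$, let
\[
r\Des(\pi)=\{i<n\mid \pi_i\ge\pi_{i+1}+r\},\qquad
r\Inv(\pi)=\{(i,j)\mid i<j,\ \pi_j<\pi_i<\pi_j+r\}.
\]
The {\em $r$-descent number} and the {\em $r$-major index} of Rawlings \cite{Raw} are
\[
r\des(\pi)=|r\Des(\pi)|,\qquad r\maj(\pi)=|r\Inv(\pi)|+\sum_{i\in r\Des(\pi)}i .
\]
For $r=1$ they are the usual $\des$ and $\maj$. We write
\[
R_{n,r}(t)=\sum_{\pi\in\Sym_n}t^{r\des(\pi)}q^{r\maj(\pi)},
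\]
and call a pair of statistics {\em $r$-Euler-Mahonian} if this is its generating polynomial over $\Sym_n$ for every $n$.

The excedance statistics below are taken from Liu \cite{Liu1}. It is convenient to apply the defining formulas verbatim to any word $w=w_1\cdots w_n$ of nonnegative integers. For $g,h\ge1$, let
\[
g\Excp_h(w)=\{i\mid w_i\ge i+g \text{ and } w_i\ge h\}.
\]
Let $g\Exc_h(w)$ be the subword of $w$ in these places, and let $g\Nexc_h(w)$ be the complementary subword. The {\em $g$-gap $h$-level Denert's statistic} is
\begin{equation}\label{eq:den}
g\den_h(w)=\sum_{i\in g\Excp_h(w)}(i+g-1)+\inv(g\Exc_h(w))+\inv(g\Nexc_h(w)),
\end{equation}
and for $\ell\ge1$ the {\em $g$-gap $\ell$-level excedance number} is
\[
g\exc_\ell(w)=|\{i\mid w_i\ge i+g \text{ and } i\ge\ell\}|.
\]
Note that $h$ restricts letters, whereas $\ell$ restricts places. For example, $\pi=57238164$ has $2\Excp_5(\pi)=\{1,2,5\}$, so that
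\[
2\den_5(\pi)=(2+3+6)+\inv(578)+\inv(23164)=14,\qquad 2\exc_4(\pi)=1.
\]

Our subject is the following theorem.

\begin{theorem}[Huang-Yan \cite{HY}, Liu \cite{Liu2}]\label{thm:main}
Let $g,\ell\ge1$ and $r=g+\ell-1$. For every $h$ with $1\le h\le g+\ell$, the pair $(g\exc_\ell,g\den_h)$ is $r$-Euler-Mahonian.
\end{theorem}

The case $g=\ell=h=1$ is Denert's conjecture \cite{Den}, settled by Foata and Zeilberger \cite{FZ} and then bijectively by Han \cite{Han}. Liu \cite{Liu1} treated $\ell=h=1$ and conjectured the case $h=\ell$. Huang, Lin and Yan \cite{HLY} proved his conjecture for $g=1$. Huang and Yan \cite{HY} proved it in general, together with the case $h=g+\ell$. The full range of $h$ is due to Liu \cite{Liu2}, and Huang, Wen and Yan \cite{HWY} extended it to multipermutations. The proofs in \cite{HLY,HWY,HY,Liu1,Liu2} all construct an insertion bijection. Such a map has several cases and rearranges many letters, and one has to follow the three terms of \eqref{eq:den} through each case and then invert the map.

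We avoid insertion into Denert's statistic by letting $r$ vary. Both distributions turn out to satisfy
\begin{equation}\label{eq:rec}
R_{n,r}(t)=t\,R_{n,r+1}(t)+(1-t)[r]_q\,R_{n-1,r}(tq)\qquad(n>r).
\end{equation}
For Rawlings's pair, this amounts to $[m+r]_q=[m]_q+q^m[r]_q$ (Section~\ref{sec:raw}). For the other pair, it comes from asking whether $\pi_\ell\le r$ (Section~\ref{sec:proof}).

Recurrence \eqref{eq:rec} is in the spirit of the deletion-contraction recurrences for the $q$-hit numbers of Garsia and Remmel \cite{GR}; see Dworkin \cite{Dwo}. Haglund \cite{Hag} derived the Foata-Zeilberger theorem from that theory. No result of rook theory is needed here.

\section{Rawlings's distribution}\label{sec:raw}

The first lemma is known. It is the generating function form of Rawlings's recurrence \cite{Raw}; see \cite[(3.14)]{XZ}. For $r=1$ it is Carlitz's identity \cite{Car}. We include a proof by the barred permutation method of Gessel and Stanley \cite{GS}, which Li and Zheng \cite{LZ} have used to prove a more general identity.

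\begin{lemma}\label{lem:carlitz}
For $n,r\ge1$, we have
\[
\frac{R_{n,r}(t)}{(t;q)_{n+1}}=\sum_{m\ge0}f_{n,r}(m)\,t^m,
\qquad\text{where}\quad f_{n,r}(m)=\prod_{j=1}^n\,[m+\min(j,r)]_q .
\]
\end{lemma}

\begin{proof}
A {\em barred permutation} is a permutation $\pi\in\Sym_n$ with bars placed in its $n+1$ spaces, including at least one between $\pi_i$ and $\pi_{i+1}$ for each $i\in r\Des(\pi)$. Give it the weight $q^{|r\Inv(\pi)|}$, multiplied by $tq^i$ for each bar that has $i$ letters to its left. For fixed $\pi$, the compulsory bars bring the weight to $t^{r\des(\pi)}q^{r\maj(\pi)}$, and the optional bars contribute $1/(t;q)_{n+1}$. So the left-hand side is the total weight.

Now start with $m$ bars and insert $j=1,2,\ldots,n$ in turn. Before inserting $j$, mark all the bars and all the letters greater than $j-r$. There are $m+\min(j,r)-1$ marked symbols. The result is a barred permutation exactly when $j$ goes at the end or immediately before a marked symbol. Every barred permutation of $\{1,\ldots,j\}$ arises once in this way. Indeed, if $x\,j\,y$ are consecutive letters with no bar between them, then $x<j<y+r$, so deleting $j$ creates no unbarred $r$-descent. The insertion raises the exponent of $q$ by the number of marked symbols to the right of $j$, and this number takes each of the values $0,1,\ldots,m+\min(j,r)-1$ once. Hence step $j$ contributes the factor $[m+\min(j,r)]_q$.
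\end{proof}

\begin{lemma}\label{lem:raw}
Recurrence \eqref{eq:rec} holds for $n>r\ge1$.
\end{lemma}

\begin{proof}
For $m\ge0$, the product formula gives
\[
f_{n,r}(m)=[m+r]_q\,f_{n-1,r}(m),\qquad f_{n,r+1}(m-1)=[m]_q\,f_{n-1,r}(m),
\]
where $f_{n,r+1}(-1)=0$. Since $[m+r]_q=[m]_q+q^m[r]_q$, we get
\[
f_{n,r}(m)=f_{n,r+1}(m-1)+[r]_q\,q^m f_{n-1,r}(m).
\]
Multiply by $t^m$ and sum over $m\ge 0$. By Lemma~\ref{lem:carlitz},
\[
\frac{R_{n,r}(t)}{(t;q)_{n+1}}=\frac{t\,R_{n,r+1}(t)}{(t;q)_{n+1}}+\frac{[r]_q\,R_{n-1,r}(tq)}{(tq;q)_{n}} .
\]
This is \eqref{eq:rec}, because $(t;q)_{n+1}=(1-t)(tq;q)_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section $g$ is fixed and $r=g+\ell-1$. We call the letters of $g\Exc_h(w)$ the {\em excedance letters at level $h$}. The main step is the following counterpart of Lemma~\ref{lem:raw}.

\begin{theorem}\label{thm:rec}
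For $n,\ell\ge1$, the polynomial
\[
D_{n,\ell}(t)=\sum_{\pi\in\Sym_n}t^{g\exc_\ell(\pi)}q^{g\den_h(\pi)}
\]
is the same for all $1\le h\le r+1$. If $n>r$, then
\begin{equation}\label{eq:Drec}
D_{n,\ell}(t)=t\,D_{n,\ell+1}(t)+(1-t)[r]_q\,D_{n-1,\ell}(tq).
\end{equation}
\end{theorem}

We use one map for each of the two assertions.

\begin{framed}
\begin{center}
{\bf The map $\phi_h:\Sym_n\longrightarrow\Sym_n$}
\end{center}
Put $k=h-g$. If $\pi_p=h$ for some $p\le k$, remove the letter $h$ and reinsert it so that it occupies place $k+1-p$. Otherwise leave $\pi$ unchanged.
\end{framed}

For example, if $g=2$ and $h=5$, then $k=3$ and $\phi_5(57238164)=72538164$. We have $2\den_6(72538164)=(2+6)+\inv(78)+\inv(253164)=14$, which is the value of $2\den_5(57238164)$ found earlier.

\begin{lemma}\label{lem:phi}
For $1\le h\le r$, the map $\phi_h$ is an involution that preserves $g\exc_\ell$ and satisfies $g\den_{h+1}(\phi_h(\pi))=g\den_h(\pi)$.
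\end{lemma}

\begin{proof}
Clearly $\phi_h$ is an involution. It changes only the first $k$ places, and $k\le\ell-1$, so it preserves $g\exc_\ell$.

In a given permutation, only the letter $h$ can be an excedance letter at one of the levels $h$, $h+1$ and not at the other. This happens exactly when it lies in the first $k$ places. If it does not, then $\phi_h(\pi)=\pi$ and $g\den_{h+1}(\pi)=g\den_h(\pi)$.

If it does, let $\pi^{(p)}$, for $1\le p\le k$, be obtained from $\pi$ by removing $h$ and reinserting it in place $p$. In the first $k$ places we have $i+g\le h$. So the excedance letters there are the letters $\ge h$ at level $h$, and the letters $>h$ at level $h+1$. Passing from $\pi^{(p)}$ to $\pi^{(p+1)}$ replaces two adjacent letters $h\,x$ by $x\,h$, and its only effect on \eqref{eq:den} is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|l}
 & level $h$ & level $h+1$\\ \hline
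$x<h$ & one excedance place increases by $1$ & $g\Nexc_{h+1}$ loses one inversion\\
$x>h$ & $g\Exc_h$ gains one inversion & one excedance place decreases by $1$
\end{tabular}
\end{center}
Thus each step raises $g\den_h$ by $1$ and lowers $g\den_{h+1}$ by $1$.

Now consider $\pi^{(1)}$, which begins with $h$. At level $h$, this letter contributes $g$ to the sum in \eqref{eq:den} and forms no inversion in $g\Exc_h$. At level $h+1$, it forms $h-1$ inversions in $g\Nexc_{h+1}$, with the letters $1,\ldots,h-1$. All other contributions agree, and $(h-1)-g=k-1$. Writing $d=g\den_h(\pi^{(1)})$, we conclude that
\[
g\den_h(\pi^{(p)})=d+p-1,\qquad g\den_{h+1}(\pi^{(p)})=d+k-p .
\]
Hence $g\den_{h+1}(\pi^{(k+1-p)})=g\den_h(\pi^{(p)})$, as required.
\end{proof}

Now let $n>r$, and write $0^a$ for $a$ zeros. Let $\mathcal U$ be the set of rearrangements $u$ of the word $0^r\,(r+1)\cdots n$ with $u_\ell=0$. Let $\mathcal V$ be the set of all rearrangements of $0^{r-1}\,r\cdots(n-1)$.

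\begin{framed}
\begin{center}
{\bf The map $\psi:\mathcal U\longrightarrow\mathcal V$}
\end{center}
Delete the zero in place $\ell$, and subtract $1$ from every nonzero letter.
\end{framed}

For example, if $g=2$, $\ell=4$ and $u=70008060$, then $v=\psi(u)=6007050$. Here $2\den_6(u)=9$, $2\den_5(v)=8$ and $2\exc_4(u)=2\exc_4(v)=1$.

\begin{lemma}\label{lem:psi}
The map $\psi$ is a bijection, and $v=\psi(u)$ satisfies
\[
g\exc_\ell(u)=g\exc_\ell(v),\qquad g\den_{r+1}(u)=g\den_r(v)+g\exc_\ell(v).
\]
\end{lemma}

\begin{proof}
Bijectivity is clear. We read $u$ at level $r+1$ and $v$ at level $r$, so every nonzero letter meets the level condition. In a place $i<\ell$ we have $i+g\le r$, so in both words the excedance letters there are exactly the nonzero letters. For $i>\ell$, we have $u_i\ge i+g$ if and only if $v_{i-1}\ge(i-1)+g$.

Thus the excedance letters of $u$ and $v$ correspond to each other, and $g\exc_\ell(u)=g\exc_\ell(v)$. Exactly $g\exc_\ell(v)$ of these letters move one place to the left, so the sum in \eqref{eq:den} drops by this amount. The deleted zero forms no inversion in $g\Nexc_{r+1}(u)$, since all letters before it in this subword are zeros. So both inversion numbers in \eqref{eq:den} are unchanged.
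\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:rec}]
The first assertion follows from Lemma~\ref{lem:phi}. In particular, we may compute both $D_{n,\ell}$ and $D_{n,\ell+1}$ at level $r+1$, and $D_{n-1,\ell}$ at level $r$. Put
\[
X(t)=\sum_{\pi\in\Sym_n,\ \pi_\ell\le r}t^{g\exc_\ell(\pi)}q^{g\den_{r+1}(\pi)} .
\]
The difference $g\exc_\ell(\pi)-g\exc_{\ell+1}(\pi)$ is $0$ if $\pi_\ell\le r$, and is $1$ otherwise. Therefore
\begin{equation}\label{eq:split}
D_{n,\ell}(t)-X(t)=t\bigl(D_{n,\ell+1}(t)-X(t)\bigr).
\end{equation}

It remains to find $X(t)$. For $h\le r+1$, the letters $1,\ldots,h-1$ of a permutation are never excedance letters at level $h$, and are never counted by $g\exc_\ell$. Replacing them by zeros therefore preserves $g\exc_\ell$ and lowers $g\den_h$ by the number of inversions among these letters. By \eqref{eq:inv}, summing over their possible orders gives the factor $[h-1]_q!$. Taking $h=r+1$ and $h=r$, we obtain
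\begin{align*}
X(t)&=[r]_q!\sum_{u\in\mathcal U}t^{g\exc_\ell(u)}q^{g\den_{r+1}(u)},\\
D_{n-1,\ell}(t)&=[r-1]_q!\sum_{v\in\mathcal V}t^{g\exc_\ell(v)}q^{g\den_{r}(v)} .
\end{align*}
Lemma~\ref{lem:psi} now gives $X(t)=[r]_q\,D_{n-1,\ell}(tq)$. Substituting this into \eqref{eq:split} yields \eqref{eq:Drec}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We show that $D_{n,\ell}(t)=R_{n,r}(t)$ for all $n,\ell\ge1$, by induction on $n-r$. If $n\le r$, then on $\Sym_n$ we have $g\exc_\ell=r\des=0$ and $g\den_{r+1}=r\maj=\inv$, so the two polynomials agree. If $n>r$, the induction hypothesis gives $D_{n,\ell+1}=R_{n,r+1}$ and $D_{n-1,\ell}=R_{n-1,r}$. Comparing \eqref{eq:Drec} with \eqref{eq:rec} completes the proof.
\end{proof}

\begin{remark}
Because of the subtraction in \eqref{eq:split}, this proof does not give an explicit bijection between the two pairs, as the proofs in \cite{HY,Liu2} do. The existence of insertion bijections with the properties stated in \cite{HY} does follow. For each $n$, choose a bijection of $\Sym_n$ carrying $(g\exc_\ell,g\den_h)$ to $(r\des,r\maj)$, and transport Rawlings's insertion map \cite{Raw} along these bijections.
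\end{remark}

\end{document}
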